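\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\U}{\mathfrak{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\ind}{\mathrel{\downarrow}}
\newcommand{\defeq}{\coloneqq}
\newcommand{\emphd}[1]{\textbf{\textit{#1}}}
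\setlist[enumerate]{label={\normalfont(\arabic*)}}

\title{Borel Categoricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a complete countable theory has only one uncountable Borel model up to isomorphism exactly when it is uncountably categorical, answering a question of Marker. We also settle the version of the question for Borel isomorphism. There, uniqueness holds exactly when the theory is uncountably categorical and its strongly minimal set is disintegrated with finite interalgebraicity classes. For disintegrated theories, a single forbidden graph, associated to the equivalence relation $\E_0$, detects the Borel models that differ from the standard one.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a complete first-order theory in a countable language with infinite models. Models of $T$ are regarded as elementary submodels of a large saturated model $\U$. We write $AB$ for $A\cup B$ and $\acl$ for algebraic closure, and ``definable'' allows parameters. Our starting point is the classical categoricity theorem.

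\begin{Theorem}[Morley \cite{Mor65a}, Baldwin--Lachlan \cite{BL71}]\label{thm:morley}
$T$ is categorical in some uncountable cardinal if and only if it is categorical in all of them, if and only if it is $\omega$-stable and has no Vaughtian pair.
\end{Theorem}

Such a theory is called \emphd{uncountably categorical}. We study what becomes of this theorem for \emphd{Borel models}, by which we mean models whose universe is a standard Borel space and whose definable relations are all Borel. (These are also called \emph{totally Borel} models; a weaker notion is discussed at the end of this section.) H.~Friedman showed that every $T$ has an uncountable Borel model; see \cite{Ste85,MN13}. Any such model has the cardinality of the continuum, so it is unique up to isomorphism when $T$ is uncountably categorical. The usual proofs of the converse rely on transfinite constructions, which do not yield Borel models. In 2003, Marker \cite{Mar03} put forward the following open question:
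\begin{quote}
\textsl{If $T$ is not uncountably categorical, must it have two non-isomorphic uncountable Borel models?}
\end{quote}
Our first result answers it.

\begin{Theorem}\label{thm:iso}
All uncountable Borel models of $T$ are isomorphic if and only if $T$ is uncountably categorical.
\end{Theorem}

Marker also raised the version of the question for Borel isomorphism. Let us call $T$ \emphd{Borel categorical} if any two of its uncountable Borel models are isomorphic via a Borel map. To see that this is a different property, consider the theory of $\Z$ with the successor function, which is uncountably categorical and eliminates quantifiers. One Borel model is $\R\times\Z$, with the successor acting on the second coordinate. Another is the circle with an irrational rotation. The first has a Borel set meeting each orbit exactly once and the second does not, so they are not Borel isomorphic. To state the general criterion we need a definition.

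\begin{Definition}[Frames]
Let $T$ be uncountably categorical. A \emphd{frame} is a pair $(M,D)$, where $M$ is a countable model and $D\subseteq\U$ is a strongly minimal set definable over $M$. The elements of $D\setminus M$ are the \emphd{generic points}. Two generic points are \emphd{equivalent} if each is algebraic over $M$ and the other. The frame is \emphd{disintegrated} if every set of pairwise inequivalent generic points is independent over $M$. It has \emphd{finite classes} if the equivalence classes are finite.
\end{Definition}

All generic points have the same type over $M$, so all classes have the same size. Our main result is the following.

\begin{Theorem}\label{thm:main}
The following are equivalent:
\begin{enumerate}
\item $T$ is Borel categorical,
\item $T$ is uncountably categorical and some frame is disintegrated with finite classes,
\item $T$ is uncountably categorical and every frame is disintegrated with finite classes.
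\end{enumerate}
\end{Theorem}

For instance, the theory of the line graph of an infinite complete graph is Borel categorical: for $D$ one can take the edges through a fixed vertex. So is the theory of a set with infinitely many distinct constants, which is not countably categorical. In the other direction, we obtain:

\begin{Corollary}\label{cor:groups}
If $T$ is the theory of an infinite group, possibly with additional structure, then $T$ is not Borel categorical.
\end{Corollary}

The idea behind Theorem~\ref{thm:main} comes from the work of Anderson and Bernshteyn on Borel line graphs \cite{AB}. Let $\E_0$ be the relation of eventual equality on $2^\N$, and let $\K_0$ be the graph joining distinct $\E_0$-related sequences. They proved that a Borel graph which is a line graph has a Borel root graph exactly when it contains no Borel copy of $\K_0$ as an induced subgraph. In their argument, the vertices of the root are the classes of an equivalence relation. If this relation is smooth, the root can be assembled in a Borel way. Otherwise $\K_0$ appears, and Borel chromatic numbers give one way to see that it rules out a Borel root. We apply the same scheme with a basis of $D$ in the role of the root. For disintegrated theories, it leads to the same forbidden graph.

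\begin{Theorem}\label{thm:K0}
Let $(M,D)$ be a disintegrated frame. There is an uncountable Borel model $N_{\mathrm{st}}$ with the following property. Let $N\succ M$ be an uncountable Borel model, and let $\Gamma$ be the graph joining distinct equivalent generic points of $N$. Then the following are equivalent:
\begin{enumerate}
\item $N$ is Borel isomorphic to $N_{\mathrm{st}}$,
\item $\Gamma$ has a Borel proper coloring with countably many colors,
\item $\Gamma$ contains no Borel copy of $\K_0$.
\end{enumerate}
\end{Theorem}

Failure of uniqueness up to Borel isomorphism has been observed for particular structures, such as $(\R,+)$ and the complex field; see \cite{HN11,MN13}. We know of no earlier general criterion. For Theorem~\ref{thm:iso}, Marker \cite{Mar03} proposed a plan based on Theorem~\ref{thm:morley}, and for stable theories we carry it out with classical tools. In particular, the tree of indiscernibles in \S\ref{sec:stable} is a variant of Shelah's \cite{She75}; see also \cite{BL19}. One step of the plan calls for a Borel model realizing only countably many types over each countable set. This is impossible in general, since every uncountable Borel linear order has uncountably many cuts over some countable subset. For unstable theories we use long lexicographic orders instead, as in the theory of Borel orderings \cite{HMS88}. The systems of models in \S\ref{sec:systems} are Shelah's stable systems \cite[Chapter~XII]{She90}, and the dependence pattern in \S\ref{sec:twist} is modeled on the graph $\mathbb{G}_0$ of Kechris, Solecki, and Todorcevic \cite{KST99}.

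Some authors require only the basic relations and functions of a Borel model to be Borel. Theorem~\ref{thm:iso} and the implication (1)~$\Rightarrow$~(3) of Theorem~\ref{thm:main} remain true for this wider class, because the models we construct lie in the narrower one. When $T$ is model complete the two classes coincide, as every definable set is then both analytic and coanalytic. For other theories, we prove (2)~$\Rightarrow$~(1) only under our definition.

We collect the results we quote in \S\ref{sec:tools} and lay out the proof of Theorem~\ref{thm:main} in \S\ref{sec:outline}. Theorem~\ref{thm:iso} is proved in \S\ref{sec:iso}, the two other main steps in \S\ref{sec:smooth} and \S\ref{sec:twist}, and the remaining statements above in \S\ref{sec:finish}. Two lemmas of a standard kind are proved in the appendices.

\section{Tools from descriptive set theory and model theory}\label{sec:tools}

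Our reference for descriptive set theory is \cite{Kec95}. A Borel equivalence relation is \emphd{smooth} if its classes are the fibers of a Borel map to $\R$.

\begin{Theorem}[{Luzin--Novikov \cite[Theorem 18.10]{Kec95}}]
A Borel subset of a product of two standard Borel spaces whose vertical sections are countable is a countable union of graphs of Borel functions with Borel domains.
\end{Theorem}

Thus quantifying over the sections of such a set preserves Borelness. For example, picking the least element of each nonempty finite section, in a fixed Borel linear order, is a Borel operation. Also, a smooth equivalence relation with countable classes has a Borel \emphd{transversal}, that is, a Borel set meeting each class exactly once.

\begin{Theorem}[$\E_0$-dichotomy \cite{HKL90}]\label{thm:HKL}
If a Borel equivalence relation $E$ is not smooth, then there is a Borel injection $f$ on $2^\N$ such that $x\,\E_0\,y\iff f(x)\,E\,f(y)$.
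\end{Theorem}

We write concatenation of words as juxtaposition and use $\sqsubseteq$ for extension. Given $m\geq2$, fix words $s_n\in m^n$, $n\in\N$, such that every finite word over $m$ is extended by some $s_n$.

\begin{Lemma}[cf.~\cite{KST99}]\label{lem:baire}
For every Borel map $g\colon m^\N\to\N$, there are $n\in\N$ and $r\in m^\N$ such that $g(s_nir)$ is the same for all $i<m$.
\end{Lemma}

\begin{proof}
Some fiber of $g$ is comeager among the extensions of a word $s$. Take $s_n\sqsupseteq s$. For each $i<m$, comeagerly many $r$ put $s_nir$ in this fiber, so some $r$ does so for all $i$.
\end{proof}

In particular, $\K_0$ has no Borel proper coloring with countably many colors. We also need a partition theorem.

\begin{Theorem}[Halpern--L\"auchli \cite{HL66}]\label{thm:HL}
Let $u_1,\dots,u_d$ be binary words, and color with two colors all tuples $(v_1,\dots,v_d)$ of words with $v_i\sqsupseteq u_i$. Then there are words $u_i'\sqsupseteq u_i$ and a color with the following property. For every $k$, there is a product $Y_1\times\dots\times Y_d$ of that color such that each extension of $u_i'$ by $k$ digits has a further extension in $Y_i$.
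\end{Theorem}

For model theory we refer to \cite{Mar02,Pil96}. A \emphd{blueprint} is the complete type of an infinite sequence of distinct order-indiscernibles in a countable expansion of $T$ with Skolem functions. Given a blueprint and an infinite linear order $I$, we let $\EM(I)$ be the Skolem hull of a sequence of this type indexed by $I$. We identify the sequence with $I$. The next lemma is the idea behind Friedman's theorem; a proof is in Appendix~\ref{app:EM}.

\begin{Lemma}\label{lem:EM}
If $I$ is a Borel dense linear order without endpoints, then $\EM(I)$ is isomorphic to a Borel model.
\end{Lemma}

\begin{Theorem}[Morley \cite{Mor65b}; see \cite{Kei71}]\label{thm:omit}
Let $\sigma$ be an $L_{\omega_1\omega}$-sentence in a countable expansion of the language of $T$. If $T\cup\{\sigma\}$ has a model of cardinality $\beth_{\omega_1}$, then there is a blueprint such that $\EM(I)\models\sigma$ for every infinite linear order $I$.
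\end{Theorem}

We write $A\ind_C B$ for forking independence, and use its basic properties without comment. We also use the following standard facts about an $\omega$-stable theory $T$.
\begin{enumerate}[label={\normalfont(F\arabic*)}]
\item\label{F:prime} Over every set $A$ there is a prime model. It is atomic over $A$, and it is countable if $A$ is. A countable model that is atomic over a subset is prime over it.
\item\label{F:fs} Types over a model $P$ are stationary. If $A\ind_PB$, then $\tp(A/PB)$ is finitely satisfiable in $P$.
\item\label{F:dom} If $P$ is a model, $B$ is atomic over $PA$, and $A\ind_PC$, then $B\ind_PC$.
\item\label{F:two} If $T$ has a Vaughtian pair, then in every uncountable cardinality it has a model with a countably infinite definable set \cite[\S4.3]{Mar02}.
\item\label{F:cat} If $T$ is uncountably categorical, then frames exist and every uncountable model is saturated. Moreover, the $U$-ranks of single elements have a finite bound \cite{Bal73}, and $U$-rank is additive.
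\end{enumerate}

\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

\subsection{Systems of models and standard models}\label{sec:systems}

In this subsection, $T$ is $\omega$-stable and $M$ is a countable model. We build Borel models out of countable pieces indexed by finite sets.

\begin{Definition}[Systems]
A \emphd{system} indexed by a set $I$ is a family of countable models $P_F$, for $F\subseteq I$ finite, that increases with $F$ and satisfies:
\begin{itemize}
\item $P_\emptyset=M$, and the models $P_x\defeq P_{\{x\}}$, $x\in I$, are independent over $M$;
\item if $|F|\geq2$, then $P_F$ is atomic over its \emphd{boundary} $\partial P_F\defeq\bigcup_{G\subsetneq F}P_G$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:system}
Every system has the following properties.
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{S:int} $P_F\cap P_G=P_{F\cap G}$.
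\item\label{S:glue} Let $|F|\geq2$. For $G\subsetneq F$, let $f_G\colon P_G\to\U$ be elementary maps fixing $M$, with $f_G\subseteq f_H$ when $G\subseteq H$. If the images of the models $P_x$, $x\in F$, are independent over $M$, then $\bigcup_Gf_G$ is an elementary map on $\partial P_F$.
\item\label{S:dom} If $x\in F$, $C\supseteq P_{F\setminus\{x\}}$, and $P_x\ind_MC$, then $P_F\ind_{P_{F\setminus\{x\}}}C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Appendix~\ref{app:system}.
\end{proof}

Let $[k]\defeq\{0,\dots,k-1\}$.

\begin{Lemma}\label{lem:standard}
Let $K\succ M$ be countable. There are countable models $K^{[k]}$, with $K^{[0]}=M$ and $K^{[1]}=K$, and an elementary embedding $K^{[j]}\to K^{[k]}$ over $M$ for each increasing injection $[j]\to[k]$. These embeddings respect composition, and for each $k$ their images form a system indexed by $[k]$.
\end{Lemma}

\begin{proof}
Let $k\geq2$ and suppose the construction is complete below $k$. We choose elementary embeddings $g_G\colon K^{[|G|]}\to\U$, for $G\subsetneq[k]$, by induction on $|G|$. Let $g_\emptyset$ be the identity, and for singletons take independent copies of $K$ over $M$. For larger $G$, Lemma~\ref{lem:system}\ref{S:glue} glues the maps already chosen into an elementary map on $\partial K^{[|G|]}$, and we let $g_G$ extend it. Finally, let $K^{[k]}$ be prime over the union of all the images.
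\end{proof}

For a finite linear order $F$, let $K^F$ be a copy of $K^{[|F|]}$. For an arbitrary linear order $I$, the \emphd{standard model} $K^I$ is the direct limit of the models $K^F$, $F\subseteq I$ finite. By Lemma~\ref{lem:system}\ref{S:int}, each $b\in K^I$ lies in $K^F$ for a least set $F$, its \emphd{support} $\supp(b)$. We may therefore identify $b$ with a pair $(F,e)$, where the \emphd{label} $e$ lies in $K^{[|F|]}\setminus\partial K^{[|F|]}$. The truth of a formula at a tuple of such pairs depends only on the labels and on the relative order of the supports. Hence $K^I$ is a Borel model whenever $I$ is a Borel linear order. It is uncountable if $I$ is uncountable and $K\neq M$.

The following invariant of Borel isomorphism will separate standard models from others.

\begin{Definition}[Colorability]
A set of two or three elements is \emphd{tight} over $A$ if each of its members is algebraic over $A$ and the other members. A Borel model $N$ is \emphd{colorable} if for every countable $A\subseteq N$, there is a Borel map $N\to\N$ that is not constant on any set that is tight over $A$.
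\end{Definition}

\begin{Lemma}\label{lem:colorable}
The standard model $K^\R$ is colorable.
\end{Lemma}

\begin{proof}
Let $Q\subseteq\R$ be the union of the supports of the elements of $A$; this set is countable. Color $b$ by its label, the set $\supp(b)\cap Q$, and the first list of disjoint rational intervals that cover $\supp(b)\setminus Q$ with exactly one point in each. This is a Borel coloring with countably many colors.

Suppose a tight set is monochromatic. Each $K^F$ is algebraically closed, so the support of any member is covered by $Q$ and the supports of the other members. Thus, in each interval of the common list, every member has the same point as some other member. As there are at most three members, they all have the same point. So the members have the same support and the same label, and hence are equal, a contradiction.
\end{proof}

\subsection{Main steps of the proof of Theorem~\ref{thm:main}}

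Theorem~\ref{thm:iso} reduces the problem to uncountably categorical theories. For these, we first show that in the disintegrated case smoothness is enough to recognize the standard model.

\begin{Theorem}[Smooth models are standard]\label{thm:smooth}
Let $(M,D)$ be a disintegrated frame and let $a$ be a generic point. Then $K\defeq\acl(Ma)$ is a model. If $N\succ M$ is an uncountable Borel model in which equivalence of generic points is smooth, then $N$ is Borel isomorphic to $K^\R$.
\end{Theorem}

\begin{proof}
\S\ref{sec:smooth}.
\end{proof}

With finite classes, smoothness is automatic. In all other cases we construct a model that is not standard.

\begin{Theorem}[Non-colorable models]\label{thm:twist}
Let $T$ be uncountably categorical. If some frame is not disintegrated or has infinite classes, then $T$ has an uncountable Borel model that is not colorable.
\end{Theorem}

\begin{proof}
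\S\ref{sec:twist}.
\end{proof}

\subsection{Building a non-colorable model}

A natural approach to Theorem~\ref{thm:twist} is to arrange equivalent generic points in the shape of $\K_0$, keep different components independent, and generate a model. The danger is that the new elements have no canonical names. In a field, for example, $a+b=(a+1)+(b-1)$, and identities of this kind can make equality of names a nonsmooth relation. We would then obtain only a quotient of a Borel space.

We show that this does not happen when the frame is disintegrated. When it is not, we replace the edges of $\K_0$ by triples of points that are dependent but pairwise independent. Pairwise independence gives canonical names, while the triples still defeat every countable Borel coloring.

\section{Proof of Theorem~\ref{thm:iso}}\label{sec:iso}

\begin{Theorem*}[\ref{thm:iso}]
All uncountable Borel models of $T$ are isomorphic if and only if $T$ is uncountably categorical.
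\end{Theorem*}

One direction follows from Theorem~\ref{thm:morley}. For the other, assume $T$ is not uncountably categorical. We find two non-isomorphic uncountable Borel models in each of three cases, using Lemma~\ref{lem:EM} freely.

\subsection{Unstable theories}

Products and powers of linear orders are ordered lexicographically.

\begin{Claim}\label{cl:part}
If $J^\N$ is covered by sets $Z_k$, $k\in\N$, then some $Z_k$ contains a copy of $J$.
\end{Claim}

\begin{proof}
Suppose not. Given $j_0,\dots,j_{k-1}\in J$, there is $j_k\in J$ such that no element of $Z_k$ begins with $j_0\dots j_k$. Indeed, otherwise we could pick one element of $Z_k$ for each value of $j_k$ and obtain a copy of $J$. The resulting sequence $(j_k)$ lies in no $Z_k$.
\end{proof}

Call a linear order $J$ \emphd{$n$-representable} if there is a map $r\colon J\to\R^n$ such that the truth of $j<j'$ depends only on the signs of the coordinates of $r(j)-r(j')$. Let $J_0$ be the two-element order, and let $J_{n+1}\defeq\R\times J_n^\N$.

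\begin{Claim}\label{cl:rep}
$J_n$ is not $n$-representable.
\end{Claim}

\begin{proof}
This is clear for $n=0$. Assume it for $n$, and suppose that $r$ is an $(n+1)$-representation of $J_{n+1}$. Fix $\rho\in\R$ and an element $j$ of the fiber $\{\rho\}\times J_n^\N$. If every $j'$ in the fiber had $r_i(j')=r_i(j)$ for some $i$, then Claim~\ref{cl:part} would give a copy of $J_n$ on which one coordinate of $r$ is constant. Dropping that coordinate would contradict the inductive hypothesis.

So each fiber contains elements $j_\rho<j'_\rho$ whose images differ in every coordinate. For each $i$, choose a rational strictly between $r_i(j_\rho)$ and $r_i(j'_\rho)$. There are $\rho<\tau$ with the same rationals and the same signs. Then $r(j_\tau)-r(j'_\rho)$ has the same signs as $r(j_\rho)-r(j'_\rho)$. Hence $j_\tau<j'_\rho$, which contradicts $\rho<\tau$.
\end{proof}

Let $J\defeq J_0+J_1+\cdots$ and $I\defeq J^\N\times\Q$. This is an uncountable Borel dense linear order without endpoints. As $T$ is unstable, there are a formula $\varphi$ and tuples $\bar a_i$, $i\in\N$, such that $\varphi(\bar a_i,\bar a_j)$ holds if and only if $i<j$. Add functions sending distinct elements $d_i$ to the coordinates of $\bar a_i$, Skolemize, and apply Ramsey's theorem to the $d_i$. We obtain a blueprint for which $\EM(I)$ contains a family $(\bar a_i)_{i\in I}$ ordered by $\varphi$ in the same way.

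It suffices to show that $\EM(\R)$ contains no such family. Otherwise, write each $\bar a_i$ as a tuple of terms applied to an increasing tuple $r(i)$ of reals, and choose rationals separating the consecutive entries of $r(i)$. Partition $I$ into countably many pieces according to the terms and the rationals. For $i$, $i'$ in the same piece, the signs of $r(i)-r(i')$ determine the order type of $(r(i),r(i'))$, and hence the truth of $\varphi(\bar a_i,\bar a_{i'})$. So each piece is $n$-representable for some $n$. By Claim~\ref{cl:part}, one piece contains a copy of $J$, contradicting Claim~\ref{cl:rep}.

\subsection{Stable theories that are not $\omega$-stable}\label{sec:stable}

Here the next two claims give the desired models. In both, types are taken in the language of $T$.

\begin{Claim}
If $T$ is stable, then for any blueprint, $\EM(\R)$ realizes only countably many types over each countable set.
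\end{Claim}

\begin{proof}
Every countable set lies in the hull of a countable $Q\subseteq\R$. Let $t$ be a term, and let $\bar a$, $\bar a'$ be increasing tuples of reals whose entries from $Q$ are the same and occupy the same positions. It suffices to show that $t(\bar a)$ and $t(\bar a')$ have the same type over the hull of $Q$.

Consider $\varphi(t(\bar a),\bar s(\bar b))$, where $\varphi$ is a formula of $T$, $\bar s$ is a tuple of terms, and $\bar b$ is an increasing tuple from $Q$. Its truth depends only on the order type of $(\bar a,\bar b)$. We can pass from this order type to that of $(\bar a',\bar b)$ by repeatedly swapping two adjacent entries $a_i\notin\bar b$ and $b_j\notin\bar a$. Suppose a swap changed the truth value. Fixing the other entries and letting these two range over a common interval, we would see that $\varphi$ has the order property.
\end{proof}

\begin{Claim}
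If $T$ is not $\omega$-stable, then some Borel model realizes uncountably many types over a countable set.
\end{Claim}

\begin{proof}
There are a countable set $A$ and consistent formulas $\psi_v(x)$ over $A$, indexed by binary words, such that $\psi_{v0}$ and $\psi_{v1}$ are incompatible and imply $\psi_v$. Name the elements of $A$, Skolemize, and work in a saturated model of the expanded theory. List its formulas as $\chi_0,\chi_1,\ldots$

Say that $\theta(x_1,\dots,x_d)$ is \emphd{large} at pairwise incomparable words $u_1,\dots,u_d$ if there are elements $c_v\models\psi_v$, for all words $v$ extending some $u_i$, such that $\theta(c_{v_1},\dots,c_{v_d})$ holds whenever $v_i\sqsupseteq u_i$ for all $i$. In this situation, given a formula $\chi(x_1,\dots,x_d)$, color the tuples $(v_1,\dots,v_d)$ by the truth of $\chi(c_{v_1},\dots,c_{v_d})$. Theorem~\ref{thm:HL} and compactness show that one of $\theta\wedge\chi$ and $\theta\wedge\neg\chi$ is large at some words $u'_i\sqsupseteq u_i$.

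We now choose words $u_s$, for $s\in2^n$, and formulas $\theta_n(x_s:s\in2^n)$ that are large at $(u_s)_{s\in2^n}$, so that:
\begin{itemize}
\item $u_{si}\sqsupseteq u_si$, and $\theta_n$ implies $\psi_{u_s}(x_s)$ for all $s\in2^n$;
\item $\theta_{n+1}$ implies $\theta_n(x_{si_s}:s\in2^n)$ for every choice of digits $i_s$;
\item $\theta_n$ decides every instance of $\chi_0,\dots,\chi_n$ in the variables $x_s$, $s\in2^n$.
\end{itemize}
Indeed, the conjunction of the formulas in the second condition is large at the words $u_s0$, $u_s1$. Finitely many applications of the previous paragraph then secure the third condition. Adding the formulas from the first condition preserves largeness.

Introduce constants $c_\eta$, $\eta\in2^\N$, and the axioms $\theta_n(c_{\eta_s}:s\in2^n)$ for all $n$ and all choices of $\eta_s\sqsupseteq s$. These are consistent: the axioms of level at most $n$ hold if we realize $\theta_n$ and interpret $c_\eta$ according to the first $n$ digits of $\eta$. Let $N$ be the Skolem hull of the $c_\eta$. The $c_\eta$ have distinct types over $A$. Furthermore, the truth of any formula $\chi(c_{\eta_1},\dots,c_{\eta_k})$ is locally constant on tuples of distinct $\eta_i$.

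It remains to present $N$ on a standard Borel space. Fix a countable dense set $Q\subseteq2^\N$. A \emph{name} is a pair $(t,\bar\eta)$, where $t$ is a term that may use the constants $c_q$, $q\in Q$, and $\bar\eta$ is an increasing tuple from $2^\N\setminus Q$. By local constancy, every formula defines a Borel relation on names. Call a name \emph{reduced} if the element it denotes has no name using a proper subtuple of $\bar\eta$; this is a Borel condition. If $(t,\bar\eta)$ and $(t',\bar\nu)$ denote the same element and $\eta_i\notin\bar\nu$, then replacing $\eta_i$ by a nearby point of $Q$ preserves the equality. So all reduced names of an element use the same tuple. Taking the first term that works, we get a Borel set containing exactly one name for each element.
\end{proof}

\subsection{$\omega$-stable theories}

By Theorem~\ref{thm:morley}, $T$ has a Vaughtian pair. Let $\kappa\defeq\beth_{\omega_1}$. By \ref{F:two}, some model of size $\kappa$ has a countably infinite definable set. Add constants for its parameters and its elements. An $L_{\omega_1\omega}$-sentence says that the set consists of exactly the named elements. So Theorem~\ref{thm:omit} gives a model $\EM(\R)$ with a countably infinite definable set.

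On the other hand, compactness and an elementary chain give a model of size $\kappa$ in which every infinite definable set has size $\kappa$. For each formula $\varphi(x,\bar y)$, add a function $f_\varphi$ such that $z\mapsto f_\varphi(z,\bar b)$ injects the universe into the set defined by $\varphi(x,\bar b)$ whenever this set is infinite. This property is again expressible in $L_{\omega_1\omega}$. Theorem~\ref{thm:omit} now gives a model $\EM(\R)$ with no countably infinite definable set. The proof of Theorem~\ref{thm:iso} is complete. \qed

\section{Proof of Theorem~\ref{thm:smooth}}\label{sec:smooth}

We begin with a known property of disintegrated theories, which we prove in the form we need.

\begin{Lemma}\label{lem:alg}
Let $(M,D)$ be a disintegrated frame. Then every element $b$ is algebraic over $M\cup(D\cap\acl(Mb))$. Moreover, $\acl(MA)$ is a model for every set $A$.
\end{Lemma}

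\begin{proof}
Every infinite definable subset of $D$ is cofinite in $D$, and so meets $M$. It follows that a point of $D$ whose type over $MA$ is isolated is algebraic over $MA$. Hence
\begin{equation}\label{eq:prime}
\text{if $P$ is prime over $MA$, then $D\cap P=D\cap\acl(MA)$.}
\end{equation}
The second assertion follows from the first, since every element of such a $P$ is then algebraic over $M\cup(D\cap P)$.

For the first assertion, let $C\defeq M\cup(D\cap\acl(Mb))$ and suppose $b\notin\acl(C)$. Take a Morley sequence $(b_i)_{i<\omega_1}$ in the strong type of $b$ over $C$. The $b_i$ are distinct, and $D\cap\acl(Mb_i)=D\cap C$ for all $i$. A prime model over $M$ and all the $b_i$ is uncountable, so it has uncountably many points in $D$. By \eqref{eq:prime}, there is a least $n$ such that some point of $D\setminus C$ is algebraic over $M$ and $n$ of the $b_i$. Note that $n\geq2$.

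For each $n$-element set $s\subseteq\N$, indiscernibility gives a point $c_s\in D\setminus C$ algebraic over $Mb_s$, where $b_s\defeq(b_i)_{i\in s}$. Suppose $s\neq s'$ and $c_s$ is equivalent to $c_{s'}$. By independence,
\[
c_s\in\acl(Cb_s)\cap\acl(Cb_{s'})=\acl(Cb_{s\cap s'}).
\]
Since $C\subseteq\acl(Mb_i)$ for every $i$, this makes $c_s$ algebraic over $M$ and fewer than $n$ of the $b_i$, a contradiction. So the $c_s$ are pairwise inequivalent, and therefore independent over $M$. For every $\ell$ we get
\[
\binom{\ell}{n}\leq U(b_0\dots b_{\ell-1}/M)\leq\ell\cdot U(b/M).
\]
As $n\geq2$, this contradicts \ref{F:cat} when $\ell$ is large.
\end{proof}

In particular, $K=\acl(Ma)$ is a model. Write $a_0,\dots,a_{k-1}$ for the copies of $a$ in $K^{[k]}$. By induction on $k$, the model $K^{[k]}$ is prime over a subset of the model $\acl(Ma_0\dots a_{k-1})$ that contains $Ma_0\dots a_{k-1}$. Therefore
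\begin{equation}\label{eq:acl}
K^{[k]}=\acl(Ma_0\dots a_{k-1}).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Equivalence of generic points in $N$ is a countable union of definable relations, so it is Borel, and its classes are countable. As it is smooth, it has a Borel transversal $B$. The set $B$ is uncountable, and it is independent over $M$ because the frame is disintegrated. Fix a Borel bijection $x\mapsto b_x$ from $\R$ to $B$, and a Borel linear order on $N$.

By induction on $k=|F|$, we define elementary embeddings $f_F\colon K^F\to N$, for finite $F\subseteq\R$, that increase with $F$. We ensure that for each $e\in K^{[k]}$, the image of $e$ under $f_F$ is a Borel function of $F$. Let $f_\emptyset$ be the identity on $M$. For $k\geq1$, we start from an elementary map on a set $A_k\subseteq K^{[k]}$. If $F=\{x\}$, let $A_1\defeq Ma$ and send $a$ to $b_x$. If $k\geq2$, let $A_k\defeq\partial K^{[k]}$ and use the union of the maps $f_G$, $G\subsetneq F$. This union is elementary by Lemma~\ref{lem:system}\ref{S:glue}, since $B$ is independent.

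Enumerate $K^{[k]}$ as $e_0,e_1,\ldots$ By \eqref{eq:acl}, the type of $e_j$ over $A_ke_0\dots e_{j-1}$ is isolated by an algebraic formula. Fix one such formula for each $k$ and $j$. Given $F$, send $e_j$ to the least solution in $N$ of the image of this formula. The map stays elementary. Since definable relations in $N$ are Borel, the Luzin--Novikov theorem shows that each choice is Borel in $F$.

The union of the maps $f_F$ is a Borel elementary embedding $K^\R\to N$. Its image is algebraically closed and contains $MB$, so it contains $D\cap N$. By Lemma~\ref{lem:alg}, the image is all of $N$.
\end{proof}

\section{Proof of Theorem~\ref{thm:twist}}\label{sec:twist}

\begin{Theorem*}[\ref{thm:twist}]
Let $T$ be uncountably categorical. If some frame is not disintegrated or has infinite classes, then $T$ has an uncountable Borel model that is not colorable.
\end{Theorem*}

\subsection{The building blocks}

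We shall choose a frame $(M,D)$, a number $m\in\{2,3\}$, countable models $K_n\succ M$, a generic point $a\in K_0$, and elementary embeddings
\[
\iota_{n,i}\colon K_n\to K_{n+1}\qquad(n\in\N,\ i<m)
\]
over $M$. For $s\in m^n$, these determine generic points $a_s\in K_n$ by the rules $a_\emptyset\defeq a$ and $a_{si}\defeq\iota_{n,i}(a_s)$. With the words $s_n$ from Lemma~\ref{lem:baire}, we will have
\begin{equation}\label{eq:tight}
\text{the points $a_{s_ni}$, $i<m$, are distinct and form a tight set over $M$.}
\end{equation}

\smallskip\noindent\textit{Case A: the given frame is not disintegrated.}
Let $M'$ be its model. There is a minimal dependent set of generic points of the form $\{b_0,b_1,b_2\}\sqcup Z$. Let $M\supseteq M'Z$ be a countable model independent from $b_0b_1b_2$ over $M'Z$. Then $b_0$, $b_1$, $b_2$ are generic, pairwise independent, and tight over $M$.

Put $m\defeq3$, and let $K_0\succ M$ be any countable model with a generic point $a$. Given $K_n$, choose elementary embeddings $\iota_{n,i}\colon K_n\to\U$ over $M$ that send $a_{s_n}$ to $b_i$ and whose images $L_i$ satisfy
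\[
L_i\ind_{Mb_i}b_0b_1b_2L_0\dots L_{i-1}.
\]
Let $K_{n+1}$ be a countable model containing $L_0L_1L_2$. Then \eqref{eq:tight} holds. For $i<j$, the relations $L_i\ind_{Mb_i}b_j$ and $b_i\ind_Mb_j$ give $L_i\ind_Mb_j$. Together with $L_j\ind_{Mb_j}L_i$, this shows that
\begin{equation}\label{eq:pairwise}
\text{the models $\iota_{n,i}(K_n)$, $i<3$, are pairwise independent over $M$.}
\end{equation}

\smallskip\noindent\textit{Case B: the given frame $(M,D)$ is disintegrated and has infinite classes.}
Put $m\defeq2$, fix a generic point $a$, and let $K_n\defeq K=\acl(Ma)$ for all $n$. Any $a'$ equivalent to $a$ has the same type as $a$ over $M$ and satisfies $\acl(Ma')=K$. So $\operatorname{Aut}(K/M)$ acts transitively on the infinite class of $a$. Recall Neumann's lemma: if a group acts with infinite orbits, then every finite set is disjoint from one of its translates. Let $\iota_{n,0}$ be the identity, and let $\iota_{n,1}\in\operatorname{Aut}(K/M)$ move the set $\{a_s:s\in2^n\}$ off itself. By induction,
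\begin{equation}\label{eq:distinct}
\text{for each $n$, the points $a_s$, $s\in2^n$, are distinct.}
\end{equation}
All these points are equivalent to $a$, so \eqref{eq:tight} holds.

\subsection{The limit model}

Order $m^\N$ lexicographically, and let $S\colon m^\N\to m^\N$ delete the first digit. Call a finite set $F\subseteq m^\N$ \emphd{separated} if no two of its elements are eventually equal. In that case $S$ is injective on $F$, and $SF$ is separated. The \emphd{pattern} of $F$ consists of the first digits of its elements, listed in the order of $F$, and the permutation of $[|F|]$ induced by $S\colon F\to SF$.

For separated $F$, we choose elementary embeddings
\[
\theta_{n,F}\colon K_n^F\to K_{n+1}^{SF}
\]
that increase with $F$ and, as maps $K_n^{[|F|]}\to K_{n+1}^{[|F|]}$, depend only on $n$ and the pattern of $F$. Let $\theta_{n,\emptyset}$ be the identity and let $\theta_{n,\{x\}}\defeq\iota_{n,x(0)}$. If $|F|\geq2$, Lemma~\ref{lem:system}\ref{S:glue} glues the maps $\theta_{n,G}$, $G\subsetneq F$, into an elementary map $\partial K_n^F\to K_{n+1}^{SF}$, which depends only on $n$ and the pattern. Since $K_n^F$ is prime over its boundary, this map extends to $K_n^F$. We fix one extension for each $n$ and each pattern.

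For separated $F$ and $F'$, write $(n,F)\leq(n',F')$ if $n\leq n'$ and $S^{n'-n}F\subseteq F'$. This partial order is directed, because sequences that are eventually equal become equal after enough applications of $S$. The maps $\theta_{n,F}$ and the inclusions make the models $K_n^F$ a directed system of elementary embeddings. Let $N\models T$ be its limit, and let $N_{n,F}\prec N$ be the image of $K_n^F$.

A \emphd{name} is a triple $(n,F,e)$ with $F$ separated and $e\in K_n^{[|F|]}$; it denotes an element of $N_{n,F}$. The names form a standard Borel space.

\begin{Claim}\label{cl:names}
Every formula defines a Borel relation on names.
\end{Claim}

\begin{proof}
Given finitely many names $(n_i,F_i,e_i)$, take the least $\ell\geq\max_in_i$ for which the set $H\defeq\bigcup_iS^{\ell-n_i}F_i$ is separated. The images of the $e_i$ in $K_\ell^{[|H|]}$ are determined by $\ell$, the $n_i$ and $e_i$, the patterns of the sets $S^jF_i$ with $j<\ell-n_i$, and the positions of the sets $S^{\ell-n_i}F_i$ in $H$. These data range over a countable set and are a Borel function of the names.
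\end{proof}

For $x\in m^\N$, let $c_x\in N$ be the point denoted by $(0,\{x\},a)$. If $s\in m^n$, then
\begin{equation}\label{eq:cx}
c_{sr}\text{ is also denoted by }(n,\{r\},a_s).
\end{equation}
When $x$ and $y$ are not eventually equal, $c_x$ and $c_y$ are independent generic points. In particular, $N$ is uncountable.

\subsection{Choosing one name for each element}

Call a name $(n,F,e)$ of $b\in N$ \emphd{short} if $|F|$ is as small as possible among all names of $b$. Consider two names of $b$ with sets $F$ and $F'$, and shift these sets to $H$ and $H'$ at a level $\ell$ where their union is separated. By Lemma~\ref{lem:system}\ref{S:int}, we have $b\in N_{\ell,H\cap H'}$. This has two consequences. First, if both names are short, then $H=H'$. So each element has only countably many short names. Second, $(n,F,e)$ is short if and only if there is no $\ell\geq n$ for which the image of $e$ lies in $\partial K_\ell^{S^{\ell-n}F}$. So the set of short names is Borel.

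\begin{Claim}\label{cl:finite}
Given $b\in N$, $n$, and $e$, there are only finitely many $F$ such that $(n,F,e)$ is a short name of $b$.
\end{Claim}

\begin{proof}
In Case A, we show that there is at most one. Suppose $F\neq F'$ both work. Take $\ell$ with $S^{\ell-n}F=S^{\ell-n}F'\eqqcolon H$. There are distinct $x\in F$ and $x'\in F'$ with the same image $y\in H$. Put
\[
A\defeq N_{n,\{x\}},\qquad A'\defeq N_{n,\{x'\}},\qquad W\defeq N_{\ell,H\setminus\{y\}}.
\]
Applying \eqref{eq:pairwise} at the last position where $x$ and $x'$ differ, we get $A\ind_MA'$. Both $A$ and $A'$ lie in $N_{\ell,\{y\}}$, which is independent from $W$ over $M$. Hence $A$, $A'$, $W$ are independent over $M$. Note also that $W$ contains $N_{n,F\setminus\{x\}}$ and $N_{n,F'\setminus\{x'\}}$.

Lemma~\ref{lem:system}\ref{S:dom} with $C=WA'$ now gives $N_{n,F}\ind_WA'$, and therefore $A'\ind_MWN_{n,F}$. A second application, with $C=WN_{n,F}$, gives
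\[
N_{n,F'}\ind_{N_{n,F'\setminus\{x'\}}}N_{n,F}.
\]
As $b$ lies in both $N_{n,F}$ and $N_{n,F'}$, it lies in $N_{n,F'\setminus\{x'\}}$. This contradicts shortness.

In Case B, let $(n,F,e)$ be a short name of $b$ and put $k\defeq|F|$. Then $e\in K^{[k]}\setminus\partial K^{[k]}$. Let $a_0,\dots,a_{k-1}$ be as in \eqref{eq:acl}, and let $G\defeq\{i<k:a_i\in\acl(Me)\}$. Since the frame is disintegrated, every generic point in $\acl(Me)$ is equivalent to some $a_i$, necessarily with $i\in G$. By Lemma~\ref{lem:alg}, $e$ is algebraic over $M\cup\{a_i:i\in G\}$, so $e\in K^G$. Thus $G=[k]$.

It follows that all the $a_i$ satisfy one algebraic formula over $Me$, which depends only on $e$. So the points denoted by $(n,\{x\},a)$, $x\in F$, lie in a finite set that depends only on $b$ and $e$. Since each $\iota_{j,0}$ is the identity, these are the points $c_{0^nx}$. The map $x\mapsto c_x$ is injective, by \eqref{eq:distinct}, \eqref{eq:cx}, and the remark following \eqref{eq:cx}. So there are finitely many possibilities for $F$.
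\end{proof}

Among the short names of an element, take those with the least $n$. Among these, take those with the first $e$ in a fixed enumeration. By Claim~\ref{cl:finite}, finitely many names remain, and we select the least one in a fixed Borel linear order. Each element has countably many short names, so the set of selected names is Borel by Claim~\ref{cl:names} and the Luzin--Novikov theorem. Identifying $N$ with this set makes it a Borel model.

The map $x\mapsto c_x$ has a Borel graph, so it is Borel. Let $g\colon N\to\N$ be any Borel map. By Lemma~\ref{lem:baire}, there are $n$ and $r$ such that $g$ is constant on $\{c_{s_nir}:i<m\}$. By \eqref{eq:tight} and \eqref{eq:cx}, this set has $m$ elements and is tight over $M$. Hence $N$ is not colorable. \qed

\section{Finishing the proof}\label{sec:finish}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication (3)~$\Rightarrow$~(2) holds because frames exist.

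(2)~$\Rightarrow$~(1): Let $(M,D)$ be a disintegrated frame with finite classes, and let $N$ be an uncountable Borel model. Since $N$ is saturated, we may assume $N\succ M$. Equivalence of generic points in $N$ is a Borel relation with finite classes, so it is smooth. By Theorem~\ref{thm:smooth}, $N$ is Borel isomorphic to $K^\R$, a model that does not depend on $N$.

(1)~$\Rightarrow$~(3): By Theorem~\ref{thm:iso}, $T$ is uncountably categorical. By Lemma~\ref{lem:colorable}, it has an uncountable Borel model that is colorable, and then (1) implies that all of them are. Theorem~\ref{thm:twist} now shows that every frame is disintegrated with finite classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:K0}]
Let $N_{\mathrm{st}}\defeq K^\R$, with $K$ as in Theorem~\ref{thm:smooth}. Every edge of $\Gamma$ is tight over $M$, so Lemma~\ref{lem:colorable} gives (1)~$\Rightarrow$~(2). Lemma~\ref{lem:baire} gives (2)~$\Rightarrow$~(3). If equivalence of generic points in $N$ is not smooth, then the image of the map from Theorem~\ref{thm:HKL} induces a Borel copy of $\K_0$ in $\Gamma$. So (3) implies smoothness, and (1) follows from Theorem~\ref{thm:smooth}.
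\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
Suppose $T$ is Borel categorical, and let $(M,D)$ be a frame, necessarily disintegrated. Choose an element $g$ of maximal $U$-rank over $M$, and an element $h\notin M$ independent from $g$ over $M$. Let $p$ be their product in the group. Any generic point $c\in\acl(Mg)$ lies in $\acl(Mhp)$. By Lemma~\ref{lem:alg} and disintegration, $c$ lies in $\acl(Mh)$ or in $\acl(Mp)$, and independence excludes the first option. Applying Lemma~\ref{lem:alg} again, we get $g\in\acl(Mp)$, and hence also $h\in\acl(Mp)$. Therefore $U(p/M)=U(g/M)+U(h/M)>U(g/M)$, contrary to the choice of $g$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:system}}\label{app:system}

Let $\F$ be a finite nonempty family of finite subsets of $I$ that is closed under subsets, and put $P_\F\defeq\bigcup_{G\in\F}P_G$. We prove two statements.
\begin{enumerate}[label={\normalfont(\alph*)}]
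\item\label{A:spec} Suppose $\varphi(a_1,\dots,a_n)$ holds, where $a_i\in P_{G_i}$ and $G_i\in\F$, and let $x\in I$. Then $\varphi(a'_1,\dots,a'_n)$ holds for some $a'_i\in P_{G_i\setminus\{x\}}$ such that $a'_i=a_i$ whenever $x\notin G_i$.
\item\label{A:iso} Suppose $|F|\geq2$, $F\notin\F$, and all proper subsets of $F$ are in $\F$. Then a formula isolating the type of a tuple from $P_F$ over $\partial P_F$ also isolates its type over $P_\F$.
\end{enumerate}
We call $G_i$ the \emph{tag} of the entry $a_i$.

First, \ref{A:spec} implies \ref{A:iso} for the same $\F$. Let $\psi(\bar y,\bar b)$ be the isolating formula, and tag the entries of $\bar b$ by proper subsets of $F$. Suppose that $\psi(\bar y,\bar b)$ is consistent with both $\chi(\bar y,\bar d)$ and $\neg\chi(\bar y,\bar d)$ for some $\bar d$ from $P_\F$. This is a first-order property of $(\bar b,\bar d)$. Apply \ref{A:spec} in turn to each $x\notin F$ that occurs in a tag. The tuple $\bar b$ is unchanged, while each tag $G$ of $\bar d$ becomes $G\cap F\subsetneq F$. So we may take $\bar d$ in $\partial P_F$, contradicting the choice of $\psi$.

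Next we prove \ref{A:spec} by induction on $|\F|$. If every set in $\F$ has at most one element, then \ref{A:spec} follows from \ref{F:fs} and the independence of the models $P_x$. Otherwise, let $G\in\F$ have maximal size and put $\F'\defeq\F\setminus\{G\}$. Write the given statement as $\varphi(\bar a,\bar d)$, where $\bar a$ lists the entries tagged by $G$. By \ref{A:iso} for $\F'$, the type of $\bar a$ over $P_{\F'}$ is isolated by some $\psi(\bar y,\bar b)$, where the entries of $\bar b$ are tagged by proper subsets of $G$. Thus
\[
\exists\bar y\,\psi(\bar y,\bar b)\ \wedge\ \forall\bar y\,\big(\psi(\bar y,\bar b)\to\varphi(\bar y,\bar d)\big).
\]
Apply \ref{A:spec} for $\F'$ to this statement, obtaining $\bar b'$ and $\bar d'$. If $x\notin G$, then $\bar b'=\bar b$ and we keep $\bar a$. If $x\in G$, then $\bar b'$ lies in the model $P_{G\setminus\{x\}}$, and we choose $\bar a'$ in this model with $\psi(\bar a',\bar b')$. This completes the induction.

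\smallskip
We can now prove the three parts of the lemma.

\ref{S:int} Given $e\in P_F\cap P_G$, tag the two sides of the equation $e=e$ by $F$ and $G$, and apply \ref{A:spec} to each $x\in F\setminus G$. The right side is unchanged and the left side moves into $P_{F\cap G}$.

\ref{S:glue} The union is well defined by \ref{S:int}. It is elementary on $\bigcup_{x\in F}P_x$ by stationarity over $M$. Add the remaining sets $G\subsetneq F$ one at a time, in order of size. At each step, $f_G$ preserves the formulas that isolate types over $\partial P_G$. By \ref{A:iso}, these formulas isolate the types over everything added so far, so the union remains elementary.

\ref{S:dom} Start from the family consisting of $\{x\}$ and the subsets of $F\setminus\{x\}$, and add the other subsets of $F$ in order of size. By \ref{A:iso} and the transitivity of atomicity, $P_F$ is atomic over $P_xP_{F\setminus\{x\}}$. The hypothesis gives $P_x\ind_{P_{F\setminus\{x\}}}C$, so \ref{F:dom} applies. \qed

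\section{Proof of Lemma~\ref{lem:EM}}\label{app:EM}

Every element of $\EM(I)$ has the form $t(\bar a)$ for a term $t$ and an increasing tuple $\bar a$ from $I$. Call a position \emph{inessential} for $t$ if $t(\bar a)=t(\bar a')$ for some increasing tuples that differ exactly in that position. By indiscernibility, the same then holds for all such pairs. Two increasing tuples that agree in the essential positions can be joined, through their coordinatewise minimum, by changing one inessential entry at a time. So $t(\bar a)$ depends only on $t$ and the essential entries of $\bar a$.

Suppose $t(\bar a)=s(\bar b)$. By density, we may move the inessential entries of $\bar b$ off $\bar a$. An entry of $\bar a$ that is not in $\bar b$ can be moved slightly without changing the order type of $(\bar a,\bar b)$, so it is inessential. Thus every essential entry of $\bar a$ is an essential entry of $\bar b$, and by symmetry the two sets of essential entries coincide.

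We may therefore code an element by the pair $(t,\bar u)$, where $\bar u$ is its tuple of essential entries and $t$ is the first term that yields the element from $\bar u$. Since $I$ is dense without endpoints, every order isomorphism between finite subsets of $I$ extends to any finitely many further points. Hence the truth of a formula at a tuple of pairs $(t,\bar u)$ depends only on the terms and the relative order of the tuples $\bar u$. It follows that the set of codes is Borel, and that every definable relation on it is Borel. \qed

\end{document}
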